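\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introBranch}{Corollary~\ref{cor:branching}}
\newtheorem*{introCoh}{Proposition~\ref{prop:cohomology}}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\PE}{\operatorname{PE}}
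\newcommand{\Vir}{\mathrm{Vir}}

\begin{document}

\title[Doublets as BRST Reductions]{Doublet Vertex Operator Superalgebras as BRST Reductions for Argyres-Douglas Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 4d $\mathcal{N}=2$ Argyres-Douglas theories of type $(A_2,D_{3n-2})$ are conformal gaugings, so their vertex operator superalgebras are given by a relative BRST reduction. Buican and Nishinaka for $n=2$, and Jiang and Yoshida in general, conjectured that these superalgebras are the doublets $\A(4n-2)$. We prove this for all $n\geq2$. In particular, the BRST reduction of three copies of $L_{-4/3}(\slt)$ is $\A(6)$.

It follows that the reductions are simple and $C_2$-cofinite. Their even parts are triplet algebras, their parts of ghost number zero are singlet algebras, and every ghost number occurs.

The proof rests on a character identity, which yields a multiplicity-free branching rule for a family of hook-type $\mathcal{W}$-algebras at boundary admissible levels.
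\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The 4d/2d-correspondence \cite{BLLPRR15} attaches a vertex operator superalgebra to every four-dimensional $\mathcal{N}=2$ superconformal field theory. It turns the gauging of a flavour symmetry into relative semi-infinite (or BRST) cohomology. This gives a precise definition of many vertex operator superalgebras, but the cohomology is usually hard to compute.

\medskip

\noindent\emph{Background.} Let $n\geq2$ and $u=2n-1$. The Argyres-Douglas theory of type $(A_2,D_{3n-2})$ arises by gauging a diagonal $\mathrm{SO}(3)$ in a product of two theories \cite{CGMM21}. The vertex operator algebras of the two factors are
\begin{equation*}
V_1=L_{-2+2/u}(\slt)\quad\text{and}\quad V_2=\mathcal{W}_k(\so_{2n},[2n-3,1^3]),\quad k=-\frac{(2n-2)^2}{2n-1},
\end{equation*}
a simple affine vertex operator algebra and a simple $\mathcal{W}$-algebra, both at boundary admissible levels. For $n=2$ one reads $V_2=L_{-4/3}(\slt)\otimes L_{-4/3}(\slt)$. The algebra $V_2$ contains $\slt$-currents of level $-2-2/u$. The diagonal level is therefore $-4$, and the vertex operator superalgebra of the gauged theory is
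\begin{equation*}
\V_n\coloneqq\bigoplus_{i\in\Z}H^{\infty/2+i}(\hat{\mathfrak{sl}}_2,\slt;V_1\otimes V_2).
\end{equation*}

The doublet $\A(p)$ \cite{FFT11,AM13} has a quite different origin in logarithmic conformal field theory. It is the kernel of a screening operator and extends the triplet algebra of central charge $c_{1,p}=13-6p-6/p$.

\medskip

\noindent\emph{The Conjecture.} On physical grounds, Buican and Nishinaka \cite{BN16} identified the algebra of the theory with $n=2$ as $\A(6)$. Jiang \cite{Jia26a} and Yoshida \cite{Yos26} proposed $\A(4n-2)$ for general $n$, and the conjecture is formulated in \cite{Yos26} as an isomorphism $\V_n\cong\A(4n-2)$.

It is known that the central charges and the supercharacters of the two sides agree \cite{BN22,Jia26a,Yos26}. However, the supercharacter of $\V_n$ is only the Euler characteristic of the BRST complex. It determines neither the cohomology nor the operator products. As far as we know, the isomorphism has not been proved for any $n$.

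\begin{introMain}
For all $n\geq2$ there is an isomorphism of vertex operator superalgebras
\begin{equation*}
\V_n\cong\A(4n-2)
\end{equation*}
that takes the ghost number to the lattice charge.
\end{introMain}

In particular, $\V_n$ is simple and $C_2$-cofinite. All ghost numbers are needed for this, as the part of ghost number zero is only the singlet algebra; see Corollary~\ref{cor:structure}. The proof has three steps.

\medskip

\noindent\emph{Branching Rule.} We first expand the character of $V_2$ by specialising a three-variable theta function identity. The specialisation $(y,t)=(q^{1/2},q^u)$ turns affine characters into Virasoro characters. For $u=3$ this device is due to \cite{BN22} and was developed for general modules in \cite{AMo25}; for all odd $u$ it appears in \cite{Jia26a,Yos26}. We apply it before taking gauge invariants, where it determines all composition factors of $V_2$. Let $M_r$ be the irreducible Virasoro module of central charge $c_{1,4n-2}$ with Kac labels $(r+1,1)$. The final form of the result is:

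\begin{introBranch}
As a module for $\hat{\mathfrak{sl}}_2$ and the coset Virasoro algebra,
\begin{equation*}
V_2\cong\bigoplus_{r=0}^\infty L_{-2-2/u}(2r)\otimes M_r.
\end{equation*}
\end{introBranch}

A decomposition of a similar kind, of $L_{-3/2}(\mathfrak{sl}_3)$ under $L_{-6}(\slt)$ and the Virasoro algebra at $c_{1,4}$, was found in \cite{AM25}.

\medskip

\noindent\emph{Semi-Infinite Cohomology.} The BRST differential only involves the first tensor factor of each summand. Its cohomology can be computed with a spectral sequence of the type used in \cite{FGZ86}.

\begin{introCoh}
Let $r\in\N$. The relative semi-infinite cohomology of $V_1\otimes L_{-2-2/u}(2r)$ is one-dimensional in the degrees $-r,-r+2,\ldots,r$ and zero otherwise. It is concentrated in conformal weight $0$.
\end{introCoh}

\medskip

\noindent\emph{Operator Products.} These two steps bound $\V_n$ by the doublet as a Virasoro module and produce two odd primary fields in $\V_n$. Poincar\'e duality shows that their two-point function is nonzero. Virasoro symmetry then fixes their operator product, and this suffices to recognise the doublet; see Proposition~\ref{prop:recognition}.

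\subsection*{Notation}

We work over $\C$. Throughout, $n\geq2$ is fixed and
\begin{equation*}
u=2n-1,\quad p=2u,\quad k_\pm=-2\pm\frac{2}{u},\quad c=c_{1,p}=25-24n-\frac{3}{u}.
\end{equation*}
We write $\g=\slt$ and $\hat\g_\pm=\g\otimes s^{\pm1}\C[s^{\pm1}]\subseteq\hat\g$. The irreducible $\g$-module of highest weight $\lambda\in\N$ is $U_\lambda$, with character $\chi_\lambda(z)=z^\lambda+z^{\lambda-2}+\dots+z^{-\lambda}$. Characters are $\ch X=\operatorname{tr}_Xz^{h_0}q^{L_0}$, with no factor $q^{-c/24}$. We use $(a;q)_\infty=\prod_{i\geq0}(1-aq^i)$ and the plethystic exponential $\PE[\sum_\mu a_\mu\mu]=\prod_\mu(1-\mu)^{-a_\mu}$, where $\mu$ runs over monomials.

\section{The Vertex Operator Algebras and Their Modules}

We collect the known results that we need and fix the definition of $\V_n$.

\subsection{Affine Vertex Operator Algebras}

Let $V_\pm(\lambda)$ be the Weyl module for $\hat\g$ of level $k_\pm$ induced from $U_\lambda$, and let $L_\pm(\lambda)=L_{k_\pm}(\lambda)$ be its irreducible quotient. Thus $V_1=L_+(0)$. With the Sugawara grading,
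\begin{equation}\label{eq:weylchar}
\ch V_\pm(2m)=q^{\pm um(m+1)/2}\chi_{2m}(z)\PE\Bigl[\frac{q\chi_2(z)}{1-q}\Bigr].
\end{equation}
At either level, the highest weights of these modules lie in one regular orbit of an infinite dihedral integral Weyl group. The composition multiplicities of the corresponding Verma modules are $1$ or $0$ according to the Bruhat order \cite{Mal91,KT00}. For the Weyl modules this says that $V_-(0)$ is irreducible and that there are exact sequences
\begin{align*}
0\to L_+(2m+2)\to V_+(2m)\to L_+(2m)\to0&\quad\text{for }m\geq0,\\
0\to L_-(2m-2)\to V_-(2m)\to L_-(2m)\to0&\quad\text{for }m\geq1.
\end{align*}
Splicing them gives the resolutions
\begin{gather}
\dots\to V_+(4)\to V_+(2)\to V_+(0)\to L_+(0)\to0,\label{eq:resplus}\\
0\to V_-(0)\to V_-(2)\to\dots\to V_-(2r)\to L_-(2r)\to0.\label{eq:resminus}
\end{gather}

\subsection{Virasoro Modules and the Doublet}\label{sec:doublet}

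For $r\in\N$ let $M_r=L_\Vir(c,\Delta_r)$ be the irreducible Virasoro module of lowest weight
\begin{equation*}
\Delta_r=\frac{ur(r+2)}{2}-\frac{r}{2}.
\end{equation*}
Its character is (see, e.g., \cite{FFT11})
\begin{equation}\label{eq:virchar}
\ch M_r=\frac{q^{\Delta_r}(1-q^{r+1})}{(q;q)_\infty}=q^{ur(r+2)/2}\chi_r(q^{1/2})\PE\Bigl[\frac{q^2}{1-q}\Bigr].
\end{equation}
In particular, $M_0$ is the universal Virasoro vertex operator algebra $V_\Vir(c,0)$. We abbreviate $\Delta=\Delta_1=3n-2$ and note that $\Delta_2=8n-5>2\Delta$.

The doublet $\A(p)$ is the kernel of the short screening operator on the lattice superalgebra of $\sqrt{p/2}\,\Z$, from which it inherits a $\Z$-grading by lattice charge. It has the following properties \cite{FFT11,AM13}; see also \cite{AM08}.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} It is a simple vertex operator superalgebra of central charge $c$.
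\item\label{A2} As a Virasoro module it is $\bigoplus_{r\geq0}(r+1)M_r$, and the $r$-th summand has parity $r$.
\item\label{A3} It is generated by the conformal vector and two odd primary vectors $a^\pm$ of weight $\Delta$ and charge $\pm1$.
\item\label{A4} It is $C_2$-cofinite and not rational. Its even part is the triplet algebra and its part of charge zero is the singlet algebra.
\end{enumerate}

\subsection{Hook-Type \texorpdfstring{$\mathcal{W}$}{W}-Algebras}\label{sec:hook}

Let $n\geq3$ and let $f\in\so_{2n}$ have Jordan type $[2n-3,1^3]$. An $\slt$-triple through $f$ has centraliser $\so_3\cong\g$. Under the triple and its centraliser,
\begin{equation*}
\so_{2n}\cong(U_0\otimes U_2)\oplus(U_{2n-4}\otimes U_2)\oplus\bigoplus_{j=1,3,\ldots,2n-5}U_{2j}\otimes U_0.
\end{equation*}
The level $k=-h^\vee+h^\vee/u$ with $h^\vee=2n-2$ is boundary admissible. Let $W$ be the quantum Drinfeld-Sokolov reduction of $L_k(\so_{2n})$ with respect to $f$. It is a nonzero quotient of the universal $\mathcal{W}$-algebra \cite{Ara15}, and $V_2$ is its simple quotient. We do not assume that $W=V_2$.

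For $n=2$ we set $W=V_2=L_{-4/3}(\slt)^{\otimes2}$ and let $\g$ act diagonally. In all cases the following hold.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $W$ is $\N$-graded with $W_0=\C\vac$, and $W_1$ is a sum of copies of $U_2$. It is generated by vectors of weights $1$, $n-1$ and $2,4,\ldots,2n-4$ \cite{KW04}. All these weights are less than $2(n-1)$.
\item\label{W2} The $\g$-currents are primary and have level $2k+4(n-2)=k_-$. The central charge of $W$ is $25-18n-3/u$. These are the values of the general formulae in \cite{KRW03,KW04}; see also \cite{Yos26}.
\item\label{W3} The image of the conformal vector in $W/C_2(W)$ is nilpotent, because $W$ is quasi-lisse \cite{Ara15,AK18}.
\item\label{W4} The character of $W$ is the product over the summands $U_{2j}\otimes U_\lambda$ above of
\begin{equation*}
\PE\Bigl[\frac{q^{j+1}-q^{u-j}}{(1-q)(1-q^u)}\chi_\lambda(z)\Bigr].
\end{equation*}
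This is the boundary character formula of \cite{KW17}, together with the vanishing of the higher Drinfeld-Sokolov cohomology \cite{Ara15}.
\end{enumerate}

The Sugawara vector at level $k_-$ has central charge $6n$. Subtracting it from the conformal vector of $W$ gives, by \ref{W2}, a Virasoro vector $\omega'$ of central charge $c$ that commutes with the currents. We denote its modes by $L'_m$ and write $\mathfrak{a}$ for the direct sum of $\hat\g$ and this Virasoro algebra.

\subsection{BRST Reduction}\label{sec:brst}

Fix a basis $J_\alpha$ of $\g$ with structure constants $f_{\alpha\beta}^\gamma$. The ghost system has odd generators $b_\alpha$ and $c^\alpha$, of weights $1$ and $0$ and ghost numbers $-1$ and $1$, with $[b_{\alpha,i},c^\beta_j]=\delta_\alpha^\beta\delta_{i+j,0}$. Let $\Lambda$ be the subalgebra generated by the $b_\alpha$ and $\partial c^\alpha$, which is a system of symplectic fermions. Then $\Lambda=\Lambda_b\otimes\Lambda_c$, where the factors are the exterior algebras on the $b_{\alpha,-i}$ and on the $c^\alpha_{-i}$ for $i\geq1$.

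For a smooth $\hat\g$-module $X$ of level $-4$, the relative BRST complex \cite{FGZ86,BLLPRR15} is $C(X)=(X\otimes\Lambda)^\g$ with differential
\begin{equation}\label{eq:Q}
Q=\sum_{m\neq0}c^\alpha_{-m}J_{\alpha,m}-\frac{1}{2}\sum_{i,j,i+j\neq0}f_{\alpha\beta}^\gamma\,{:}c^\alpha_ic^\beta_jb_{\gamma,-i-j}{:}.
\end{equation}
Here Greek indices are summed, and we have dropped the terms with ghost zero modes, which act as zero on $C(X)$. We write $H(X)=\bigoplus_iH^i(X)$ for the cohomology, graded by ghost number.

The complex $C(V_1\otimes V_2)$ is a vertex operator superalgebra, and $Q$ is an odd derivation that annihilates its conformal vector. Hence $\V_n=H(V_1\otimes V_2)$ is a vertex operator superalgebra, with parity given by the ghost number modulo $2$.

\subsection{Invariant Forms}\label{sec:forms}

Let $B$ be a simple, $\N$-graded vertex operator superalgebra with $B_0=\C\vac$ and $L_1B_1=0$. Then $B$ has a nondegenerate, even, invariant bilinear form; see \cite{Li94}, with Koszul signs in the super case. Different weight spaces are orthogonal, and for $v,w\in B_d$,
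\begin{equation}\label{eq:form}
(v,w)\vac=(-1)^d\sum_{j\geq0}\frac{1}{j!}(L_1^jv)_{(2d-j-1)}w.
\end{equation}
This applies to $\A(p)$, whose weight-one space is zero. It also applies to $V_2$ and to $V_1\otimes V_2\otimes\Lambda$. Indeed, their weight-one spaces are sums of copies of $U_2$, which $L_1$ maps $\g$-equivariantly to $\C\vac$.

\section{Character Identity and Branching Rule}

In this section we expand the product \ref{W4} into irreducible characters of $\mathfrak{a}$ and deduce that $V_2$ is completely reducible.

\subsection{A Theta Function Identity}

Consider the power series in $t^{1/2}$
\begin{equation*}
\Phi(z,y,t)\coloneqq\PE\Bigl[\frac{t^{1/2}\chi_2(z)\chi_1(y)-t\chi_2(z)-t\chi_2(y)}{1-t}\Bigr].
\end{equation*}
Its expansion is a form of the affine denominator identity for $\mathfrak{osp}(3|2)$ of Kac and Wakimoto \cite{KW94}. We include a direct proof of the version that we need.

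\begin{lem}\label{lem:theta}
We have
\begin{equation*}
\Phi(z,y,t)=\sum_{r\geq m\geq0}(-1)^{r-m}t^{(r(r+2)-m(m+1))/2}\chi_{2m}(z)\chi_r(y).
\end{equation*}
\end{lem}
\begin{proof}
Write $\Phi=\sum_{m\geq0}\chi_{2m}(z)\Phi_m(y,t)$. It suffices to compute $\Phi_m$ for $0<t<1$, $|y|=1$ and $y^2\neq1$. Let $\theta(a)=(a;t)_\infty(t/a;t)_\infty$, so that $\theta(t/a)=\theta(a)$ and $\theta(ta)=-a^{-1}\theta(a)$. With $x=z^2$,
\begin{equation*}
F(x)\coloneqq(1-x)(1-y^2)\Phi=\frac{(t;t)_\infty^2\,\theta(x)\,\theta(y^2)}{\theta(t^{1/2}y)\,\theta(t^{1/2}xy)\,\theta(t^{1/2}x/y)}.
\end{equation*}
Since $(1-x)\chi_{2m}(z)=x^{-m}-x^{m+1}$, we have
\begin{equation}\label{eq:contour}
(1-y^2)\Phi_m=\frac{1}{2\pi i}\oint_{|x|=1}x^mF(x)\frac{dx}{x}.
\end{equation}

The function $F$ satisfies $F(tx)=-txF(x)$, and hence
\begin{equation}\label{eq:quasi}
F(t^Nx)=(-x)^Nt^{N(N+1)/2}F(x)\quad\text{for }N\in\N.
\end{equation}
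So the integral over $|x|=t^N$ tends to zero as $N\to\infty$, and \eqref{eq:contour} is the sum of the residues in the punctured unit disc. The poles there are simple and lie at $x=t^{N+1/2}y^{\pm1}$ for $N\in\N$. The residues of $F(x)\,dx/x$ at $t^{1/2}y^{-1}$ and at $t^{1/2}y$ are
\begin{equation*}
\frac{\theta(t^{1/2}/y)\,\theta(y^2)}{\theta(t^{1/2}y)\,\theta(t/y^2)}=1\quad\text{and}\quad\frac{\theta(t^{1/2}y)\,\theta(y^2)}{\theta(t^{1/2}y)\,\theta(ty^2)}=-y^2,
\end{equation*}
respectively. By \eqref{eq:quasi} it follows that
\begin{equation*}
(1-y^2)\Phi_m=\sum_{N\geq0}(-1)^Nt^{N(N+1)/2+Nm+(N+m)/2}\bigl(y^{-N-m}-y^{N+m+2}\bigr).
\end{equation*}
For $r=N+m$ the exponent of $t$ equals $(r(r+2)-m(m+1))/2$, and the last factor is $(1-y^2)\chi_r(y)$.
\end{proof}

\subsection{Specialisation}

We set
\begin{equation*}
N_r\coloneqq L_-(2r)\otimes M_r.
\end{equation*}
This is an irreducible $\mathfrak{a}$-module of lowest weight $\Delta_r-ur(r+1)/2=r(n-1)$.

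\begin{prop}\label{prop:charid}
The identity $\ch W=\sum_{r\geq0}\ch N_r$ holds.
\end{prop}
\begin{proof}
In \ref{W4}, the two summands with $\lambda=2$ contribute to the exponent $\chi_2(z)$ times
\begin{equation*}
\frac{(q-q^u)+(q^{n-1}-q^{n+1})}{(1-q)(1-q^u)}=\frac{q}{1-q}+\frac{q^{u/2}\chi_1(q^{1/2})-q^u}{1-q^u}.
\end{equation*}
For the summands with $\lambda=0$, the sum of $q^{j+1}-q^{u-j}$ over $j=1,3,\ldots,u-4$ is $q^2-q^{u-1}$; both are zero if $n=2$. They therefore contribute
\begin{equation*}
\frac{q^2-q^{u-1}}{(1-q)(1-q^u)}=\frac{q^2}{1-q}-\frac{q^u\chi_2(q^{1/2})}{1-q^u}.
\end{equation*}
Together this gives (cf.\ \cite{Yos26})
\begin{equation*}
\ch W=\PE\Bigl[\frac{q\chi_2(z)}{1-q}\Bigr]\PE\Bigl[\frac{q^2}{1-q}\Bigr]\Phi(z,q^{1/2},q^u).
\end{equation*}
The substitution converges $q$-adically, as $u\geq3$ and the coefficient of $t^{d/2}$ in $\Phi$ only contains powers $y^j$ with $|j|\leq d$. By Lemma~\ref{lem:theta}, \eqref{eq:weylchar} and \eqref{eq:virchar},
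\begin{equation*}
\ch W=\sum_{r\geq0}\Bigl(\sum_{m=0}^r(-1)^{r-m}\ch V_-(2m)\Bigr)\ch M_r.
\end{equation*}
The inner sum is $\ch L_-(2r)$ by \eqref{eq:resminus}.
\end{proof}

\subsection{Complete Reducibility}

We now pass from characters to modules.

\begin{prop}\label{prop:branching}
There is a set $S\subseteq\N$ containing $0$ and $1$ such that
\begin{equation*}
V_2\cong\bigoplus_{r\in S}N_r
\end{equation*}
as $\mathfrak{a}$-modules.
\end{prop}
We shall see in Section~\ref{sec:proof} that $S=\N$.
\begin{proof}
\emph{Composition factors.} Every nonzero $\mathfrak{a}$-subquotient of $W$ has a finite-dimensional lowest $L_0$-eigenspace. This space contains a highest-weight vector for $\g$ that is also an eigenvector of $L'_0$. By the usual argument with local composition series \cite[Section~9.6]{Kac90},
\begin{equation*}
\ch W=\sum_{\lambda,h}m_{\lambda,h}\ch L_-(\lambda)\ch L_\Vir(c,h),
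\end{equation*}
where $m_{\lambda,h}\in\N$ is the multiplicity of $L_-(\lambda)\otimes L_\Vir(c,h)$ in $W$.

In an expansion $\sum_\lambda g_\lambda(q)\ch L_-(\lambda)$ of this kind the series $g_\lambda$ are unique. To see this, look at the lowest power of $q$ in a relation and use that the $\chi_\lambda$ are linearly independent. By Proposition~\ref{prop:charid}, the series $\sum_hm_{\lambda,h}\ch L_\Vir(c,h)$ thus vanishes for odd $\lambda$ and equals $\ch M_r$ for $\lambda=2r$. In the latter case the lowest term gives $m_{2r,\Delta_r}=1$, and then all other $m_{2r,h}$ vanish. So the composition factors of $W$ are the $N_r$, each occurring once. Let $S$ index those of $V_2$.

\emph{Splitting.} We use the form on $V_2$ from Section~\ref{sec:forms}. Let $X\neq0$ be an $\mathfrak{a}$-submodule of $V_2$ on which the form is nondegenerate, and let $r$ be minimal such that $N_r$ occurs in $X$. The lowest eigenspace of $X$ is that of $N_r$, so it generates a highest-weight module $Y\subseteq X$ with irreducible quotient $N_r$.

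The maximal proper submodule $Z$ of $Y$ is orthogonal to the lowest eigenspace, hence to $Y$. Thus $Z\subseteq Z^\perp$, where orthogonal complements are taken in $X$. Now $X/Z^\perp$ is the contragredient of $Z$ and has the same composition factors. As no factor occurs twice in $X$, we get $Z=0$. So $Y\cong N_r$, the form is nondegenerate on $Y$, and $X=Y\oplus Y^\perp$. Starting from $X=V_2$ and repeating this with $Y^\perp$ exhausts each weight space after finitely many steps.

\emph{The first two summands.} The vacuum generates $N_0$. This is a vertex subalgebra isomorphic to $V_-(0)\otimes V_\Vir(c,0)$. Suppose that $1\notin S$. Then every other summand has lowest weight at least $2(n-1)$. By \ref{W1}, all generators of $V_2$ lie in $N_0$, so that $V_2=N_0$. But $N_0/C_2(N_0)$ is a polynomial ring in four variables in which the conformal vector has nonzero image. This contradicts \ref{W3}.
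\end{proof}

\section{Semi-Infinite Cohomology}

We compute the cohomology of each summand in Proposition~\ref{prop:branching} and then show that $\V_n$ inherits a nondegenerate form.

\subsection{Irreducible Modules}

\begin{prop}\label{prop:cohomology}
Let $r\in\N$. Then $H^i(V_1\otimes L_-(2r))$ is one-dimensional for $i=-r,-r+2,\ldots,r$ and zero otherwise. It is concentrated in conformal weight $0$.
\end{prop}
\begin{proof}
The complex is the space of $\g$-invariants in
\begin{equation*}
(V_1\otimes\Lambda_b)\otimes(L_-(2r)\otimes\Lambda_c).
\end{equation*}
Let $\phi$ be the conformal weight in the first bracket minus that in the second. Write $J_{\alpha,m}=J^{(1)}_{\alpha,m}+J^{(2)}_{\alpha,m}$ according to the two brackets. For $i\neq0$, the operators $c^\alpha_i$ and $b_{\alpha,i}$ change $\phi$ by $-|i|$ and $|i|$, respectively. The terms
\begin{equation*}
c^\alpha_{-m}J^{(1)}_{\alpha,m},\qquad c^\alpha_{-m}J^{(2)}_{\alpha,m},\qquad{:}c^\alpha_ic^\beta_jb_{\gamma,-i-j}{:}
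\end{equation*}
of \eqref{eq:Q} therefore change $\phi$ by $-|m|-m$, by $-|m|+m$ and by $|i+j|-|i|-|j|$. None of these is positive, so $\phi$ defines a filtration of the complex. The filtration is finite on each conformal weight space.

The part of $Q$ that preserves $\phi$ splits into two pieces. The terms of the first kind with $m<0$ and of the third kind with $i,j>0$ form the Chevalley-Eilenberg chain differential of $\hat\g_-$ on $V_1\otimes\Lambda_b$. The terms of the second kind with $m>0$ and of the third kind with $i,j<0$ form the cochain differential of $\hat\g_+$ on $L_-(2r)\otimes\Lambda_c$. We obtain a convergent spectral sequence with first page
\begin{equation}\label{eq:E1}
\bigoplus_{m,l\geq0}\bigl(H_m(\hat\g_-,V_1)\otimes H^l(\hat\g_+,L_-(2r))\bigr)^\g,
\end{equation}
where the summand indexed by $(m,l)$ has ghost number $l-m$.

Weyl modules are free over $U(\hat\g_-)$, so \eqref{eq:resplus} and \eqref{eq:resminus} compute $\hat\g_-$-homology. The coinvariants of $V_\pm(2m)$ are $U_{2m}$ in weight $\pm um(m+1)/2$, and the induced differentials vanish by Schur's lemma. Hence
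\begin{equation*}
H_m(\hat\g_-,V_1)\cong U_{2m}\quad\text{and}\quad H_l(\hat\g_-,L_-(2r))\cong U_{2(r-l)}
\end{equation*}
for $m\geq0$ and $0\leq l\leq r$, and the second space is zero for $l>r$. The module $L_-(2r)$ is self-contragredient. Its $\hat\g_+$-cochain complex is thus dual, weight by weight, to its $\hat\g_-$-chain complex. So $H^l(\hat\g_+,L_-(2r))$ is the same $\g$-module as $H_l(\hat\g_-,L_-(2r))$, in the same conformal weight.

It follows that \eqref{eq:E1} consists of one line for each $m=0,\ldots,r$, with $l=r-m$. This line has ghost number $r-2m$ and conformal weight $0$. All these ghost numbers have the same parity, so the higher differentials vanish.
\end{proof}

\subsection{The Gauged Algebra}

\begin{prop}\label{prop:gauged}
The conformal vector of $\V_n$ is the class of $\omega'$. As a Virasoro module, the part of $\V_n$ of ghost number $i$ is
\begin{equation*}
\bigoplus_{\substack{r\in S,\ r\geq|i|\\r\equiv i\ (\mathrm{mod}\ 2)}}M_r.
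\end{equation*}
Moreover, \eqref{eq:form} defines a nondegenerate form on each weight space of $\V_n$.
\end{prop}
\begin{proof}
The vector $\omega'$ is a cocycle because it commutes with the currents. By Proposition~\ref{prop:branching},
\begin{equation*}
C(V_1\otimes V_2)=\bigoplus_{r\in S}C(V_1\otimes L_-(2r))\otimes M_r,
\end{equation*}
where $Q$ acts on the first factors and the $L'_m$ on the second. The total conformal vector differs from $\omega'$ by a cocycle of weight $2$ in $C(V_1\otimes L_-(0))\otimes\vac$. This cocycle is exact by Proposition~\ref{prop:cohomology}, and the same proposition gives the decomposition.

The form \eqref{eq:form} on $V_1\otimes V_2\otimes\Lambda$ is nondegenerate and $\g$-invariant. It therefore remains nondegenerate on the invariants $C(V_1\otimes V_2)$. Since $Q$ is an odd derivation that commutes with $L_1$ and annihilates $\vac$, applying it to \eqref{eq:form} gives
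\begin{equation*}
(Qv,w)+(-1)^{|v|}(v,Qw)=0,
\end{equation*}
where $|v|$ is the parity. In each of the finite-dimensional weight spaces, $\ker Q$ and $\operatorname{im}Q$ are thus orthogonal complements of each other. So the form descends to a nondegenerate form on the cohomology, which is again given by \eqref{eq:form}.
\end{proof}

\section{Identification with the Doublet}

It remains to compare the operator products.

\subsection{A Characterisation of \texorpdfstring{$\A(p)$}{A(p)}}

Let $B$ be a vertex operator superalgebra of central charge $c$ such that, as a Virasoro module,
\begin{equation}\label{eq:shape}
B\cong\bigoplus_{r\geq0}d_rM_r\quad\text{with}\quad d_0=1,\quad d_1=2,\quad d_r\leq r+1,
\end{equation}
where the $r$-th summand has parity $r$. The odd part $P$ of $B_\Delta$ is two-dimensional and consists of primary vectors. We define a bilinear form on $P$ by
\begin{equation*}
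\beta(v,w)\vac=v_{(2\Delta-1)}w.
\end{equation*}
Up to sign it is the restriction of \eqref{eq:form}. It is alternating by skew-symmetry.

\begin{prop}\label{prop:recognition}
Suppose that $B$ satisfies \eqref{eq:shape} and that $\beta$ is nondegenerate. Then for every basis $\Psi^\pm$ of $P$ there is an isomorphism of vertex operator superalgebras $B\to\A(p)$ that maps $\Psi^\pm$ to nonzero multiples of $a^\pm$.
\end{prop}
\begin{proof}
The doublet satisfies the same hypotheses, by \ref{A1}, \ref{A2} and Section~\ref{sec:forms}. After rescaling, we may assume that $\beta(\Psi^+,\Psi^-)=\beta(a^+,a^-)=1$.

\emph{The operator products agree.} Fix signs $\epsilon,\epsilon'$, and put $w_d=\Psi^\epsilon_{(2\Delta-1-d)}\Psi^{\epsilon'}$ for $d\leq2\Delta-1$. This vector is even and has weight $d<\Delta_2$, so it lies in the Virasoro subalgebra $M_0$. As $\Psi^\epsilon$ and $\Psi^{\epsilon'}$ are primary,
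\begin{equation*}
L_mw_d=\bigl((m-1)\Delta+d-m\bigr)w_{d-m}\quad\text{for }m\geq1.
\end{equation*}
The module $M_0$ is irreducible, so a vector of positive weight in it is determined by its images under the $L_m$ with $m\geq1$. By induction, all $w_d$ are determined by $w_0=\beta(\Psi^\epsilon,\Psi^{\epsilon'})\vac$. Hence, for $j\geq0$, the products $\Psi^\epsilon_{(j)}\Psi^{\epsilon'}$ and $a^\epsilon_{(j)}a^{\epsilon'}$ are the same element of $M_0$.

\emph{The vacuum expectation values agree.} Let $\F$ be the free associative superalgebra on letters $L_m$ and $\Psi^\pm_m$ of weight $-m$, for $m\in\Z$. It acts on $B$, and it acts on $\A(p)$ with $a^\pm$ in place of $\Psi^\pm$. We claim that a word $X$ of weight $0$ acts on $\vac$ by the same scalar in both algebras.

We use induction on the number of letters $\Psi$ and, when this is fixed, on the number of letters $L$. A nonempty word of weight $0$ contains a letter with index $m\geq0$. Move this letter to the right end, where it annihilates $\vac$. The resulting supercommutators are given by the same formulae in both algebras. Those of type $[L,L]$ or $[L,\Psi]$ preserve the number of letters $\Psi$ and lower the number of letters $L$. Those of type $[\Psi,\Psi]$ are sums of modes of the elements $w_d\in M_0$. On vectors of a given weight such a mode acts as a finite combination of words in the $L_m$, the same in both algebras, so the number of letters $\Psi$ drops by two. This proves the claim.

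\emph{The isomorphism.} Let $X\in\F$ be homogeneous with $X\vac=0$ in $B$. By the claim, the graded subspace $\F X\vac$ of $\A(p)$ does not contain the vacuum. It is an ideal by \ref{A3}, and hence zero by \ref{A1}. Thus $X\vac\mapsto X\vac$ is a well-defined map from the subalgebra $\F\vac\subseteq B$ onto $\A(p)$. It intertwines the modes of the generators, so it is a homomorphism of vertex operator superalgebras.

By \eqref{eq:shape} and \ref{A2}, we have $\dim B_d\leq\dim\A(p)_d$ for all $d$. Therefore $\F\vac=B$ and the map is bijective.
\end{proof}

\subsection{Proof of the Conjecture}\label{sec:proof}

We can now combine the three steps.

\begin{thm}\label{thm:main}
For all $n\geq2$ there is an isomorphism of vertex operator superalgebras $\V_n\cong\A(4n-2)$ that takes the ghost number to the lattice charge.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:gauged}, $\V_n\cong\bigoplus_{r\in S}(r+1)M_r$, and the $r$-th summand has parity $r$. Since $0,1\in S$ by Proposition~\ref{prop:branching}, this is of the form \eqref{eq:shape}. The form \eqref{eq:form} on $\V_n$ is even and nondegenerate, so $\beta$ is nondegenerate.

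We apply Proposition~\ref{prop:recognition} to a basis $\Psi^\pm$ of ghost numbers $\pm1$. The resulting isomorphism matches the two gradings on the generators, and hence everywhere.
\end{proof}

Comparing multiplicities with \ref{A2} shows that $S=\N$. Then $V_2$ and $W$ have the same character, and we obtain:

\begin{cor}\label{cor:branching}
We have $W=V_2$. As a module for $\hat{\mathfrak{sl}}_2$ and the coset Virasoro algebra,
\begin{equation*}
V_2\cong\bigoplus_{r=0}^\infty L_{-2-2/u}(2r)\otimes M_r.
\end{equation*}
In particular, the commutant of the currents in $V_2$ is $V_\Vir(c_{1,4n-2},0)$.
\end{cor}

Together with \ref{A1} and \ref{A4}, the theorem also gives:

\begin{cor}\label{cor:structure}
The vertex operator superalgebra $\V_n$ is simple, $C_2$-cofinite and not rational. Its even part is the triplet algebra and its part of ghost number zero is the singlet algebra, both of central charge $c_{1,4n-2}$. For every $i\in\Z$,
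\begin{equation*}
H^i(V_1\otimes V_2)\cong\bigoplus_{j=0}^\infty M_{|i|+2j}.
\end{equation*}
\end{cor}

So the associated variety of $\V_n$ is a point. These theories have trivial Higgs branch \cite{Jia26a}, so this agrees with the Higgs branch conjecture of \cite{BR18}.

\subsection{Special Case \texorpdfstring{$n=2$}{n=2}}

Here $u=3$ and $c=-24$. Corollary~\ref{cor:branching} becomes the diagonal branching rule
\begin{equation*}
L_{-4/3}(\slt)\otimes L_{-4/3}(\slt)\cong\bigoplus_{r=0}^\infty L_{-8/3}(2r)\otimes L_\Vir\bigl(-24,r(3r+5)/2\bigr).
\end{equation*}
Theorem~\ref{thm:main} becomes the identification predicted in \cite{BN16},
\begin{equation*}
H^{\infty/2+\bullet}\bigl(\hat{\mathfrak{sl}}_2,\slt;L_{-4/3}(\slt)^{\otimes3}\bigr)\cong\A(6).
\end{equation*}
The two odd generators of weight $4$ lie in ghost numbers $\pm1$.

\section{Outlook: Higher Rank}

Jiang \cite{Jia26b} has proposed that the theories of type $(A_{2s},D_{(2s+1)m+1})$ correspond to higher-rank versions $\A(C_s,4m+2)$ of the doublet, and has verified the equality of supercharacters. Theorem~\ref{thm:main} treats $s=1$. Our proof uses that the relevant Weyl modules have length at most two and that the commutant is a Virasoro algebra, so it does not apply directly to larger $s$.

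\begin{prob}
Is there an analogue of Corollary~\ref{cor:branching} for $s\geq2$, with a principal $\mathcal{W}$-algebra in place of the Virasoro algebra, from which the proposal of \cite{Jia26b} follows?
\end{prob}

\begin{thebibliography}{BLLPRR15}

\bibitem[AK18]{AK18} T.~Arakawa and K.~Kawasetsu. Quasi-lisse vertex algebras and modular linear differential equations. In \emph{Lie Groups, Geometry, and Representation Theory}, Progr. Math. 326, 41--57, 2018.

\bibitem[AM08]{AM08} D.~Adamovi\'c and A.~Milas. On the triplet vertex algebra $\mathcal{W}(p)$. \emph{Adv. Math.} 217:2664--2699, 2008.

\bibitem[AM13]{AM13} D.~Adamovi\'c and A.~Milas. The doublet vertex operator superalgebras $\mathcal{A}(p)$ and $\mathcal{A}_{2,p}$. \emph{Contemp. Math.} 602:23--38, 2013.

\bibitem[AM25]{AM25} D.~Adamovi\'c and A.~Milas. Vertex algebras related to regular representations of $SL_2$. arXiv:2502.01766.

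\bibitem[AM\"o25]{AMo25} D.~Adamovi\'c and S.~M\"oller. Character identities between affine and Virasoro vertex operator algebra modules. arXiv preprint, 2025.

\bibitem[Ara15]{Ara15} T.~Arakawa. Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of W-algebras. \emph{Int. Math. Res. Not.} 2015(22):11605--11666.

\bibitem[BLLPRR15]{BLLPRR15} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli and B.~C.~van Rees. Infinite chiral symmetry in four dimensions. \emph{Comm. Math. Phys.} 336:1359--1433, 2015.

\bibitem[BN16]{BN16} M.~Buican and T.~Nishinaka. Conformal manifolds in four dimensions and chiral algebras. \emph{J. Phys. A} 49:465401, 2016.

\bibitem[BN22]{BN22} M.~Buican and T.~Nishinaka. $\mathcal{N}=4$ SYM, Argyres-Douglas theories, and an exact graded vector space isomorphism. \emph{J. High Energy Phys.} 2022(4):028.

\bibitem[BR18]{BR18} C.~Beem and L.~Rastelli. Vertex operator algebras, Higgs branches, and modular differential equations. \emph{J. High Energy Phys.} 2018(8):114.

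\bibitem[CGMM21]{CGMM21} F.~Carta, S.~Giacomelli, N.~Mekareeya and A.~Mininno. Conformal manifolds and 3d mirrors of Argyres-Douglas theories. arXiv:2105.08064.

\bibitem[FFT11]{FFT11} B.~Feigin, E.~Feigin and I.~Tipunin. Fermionic formulas for $(1,p)$ logarithmic model characters in $\Phi_{2,1}$ quasiparticle realisation. \emph{Adv. Stud. Pure Math.} 61:161--184, 2011.

\bibitem[FGZ86]{FGZ86} I.~B.~Frenkel, H.~Garland and G.~J.~Zuckerman. Semi-infinite cohomology and string theory. \emph{Proc. Natl. Acad. Sci. USA} 83:8442--8446, 1986.

\bibitem[Jia26a]{Jia26a} H.~Jiang. An infinite family of non-rational VOAs from strongly coupled 4d Higgsless SCFTs. arXiv:2609.02437.

\bibitem[Jia26b]{Jia26b} H.~Jiang. Higgsless Argyres-Douglas SCFTs and non-rational VOAs. arXiv:2612.47014.

\bibitem[Kac90]{Kac90} V.~G.~Kac. \emph{Infinite-Dimensional Lie Algebras}. Cambridge University Press, third edition, 1990.

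\bibitem[KRW03]{KRW03} V.~G.~Kac, S.-S.~Roan and M.~Wakimoto. Quantum reduction for affine superalgebras. \emph{Comm. Math. Phys.} 241:307--342, 2003.

\bibitem[KT00]{KT00} M.~Kashiwara and T.~Tanisaki. Characters of irreducible modules with non-critical highest weights over affine Lie algebras. In \emph{Representations and Quantizations (Shanghai, 1998)}, 275--296, 2000.

\bibitem[KW94]{KW94} V.~G.~Kac and M.~Wakimoto. Integrable highest weight modules over affine superalgebras and number theory. In \emph{Lie Theory and Geometry}, Progr. Math. 123, 415--456, 1994.

\bibitem[KW04]{KW04} V.~G.~Kac and M.~Wakimoto. Quantum reduction and representation theory of superconformal algebras. \emph{Adv. Math.} 185:400--458, 2004.

\bibitem[KW17]{KW17} V.~G.~Kac and M.~Wakimoto. A remark on boundary level admissible representations. \emph{C. R. Math. Acad. Sci. Paris} 355:128--132, 2017.

\bibitem[Li94]{Li94} H.~Li. Symmetric invariant bilinear forms on vertex operator algebras. \emph{J. Pure Appl. Algebra} 96:279--297, 1994.

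\bibitem[Mal91]{Mal91} F.~G.~Malikov. Verma modules over Kac-Moody algebras of rank 2. \emph{Leningrad Math. J.} 2:269--286, 1991.

\bibitem[Yos26]{Yos26} Y.~Yoshida. SCFT/VOA correspondence and R-twisted reductions of $(A_2,D_{3n-2})$ Argyres-Douglas theories. arXiv:2609.04099.

\end{thebibliography}

\end{document}
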